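\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\mbP}{\mathbb P}
\newcommand{\mbE}{\mathbb E}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pu}{\pi^\uparrow}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title{Consistent estimation in subcritical birth-and-death processes
via the backward equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a subcritical birth-and-death process with multiple births, one
trajectory of which is observed over $[0,t]$. Hautphenne and Horton
constructed estimators of the birth rate, the death rate and the offspring
probabilities that are consistent and asymptotically normal given survival to
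time $t$. We give a short proof of their theorems, for every initial
population size and every offspring distribution with finite variance. The
argument uses the backward equation, a Taylor expansion and L\'evy's
continuity theorem. It needs neither the $Q$-process nor a coupling.
\end{abstract}

\section{Introduction}\label{sec:intro}

A declining species, or an outbreak too weak to sustain itself, is often
modelled by a subcritical birth-and-death process $Z$. Such a process dies out
almost surely, so a long record exists only for a population that has survived
unusually long. This selection biases the classical maximum likelihood
estimators (MLEs), and the bias persists however long the record is.

The appropriate notion of consistency was formalised, in discrete time, by
Braunsteins, Hautphenne and Minuesa \cite{BHM22}. An estimator
$\tilde\vartheta_t$ of a parameter $\vartheta$ is \emph{$C$-consistent} if,
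for every initial population size $n\ge1$ and every $\eps>0$,
\begin{equation}\label{eq:Ccon}
\lim_{t\to\infty}\mbP_n\big(|\tilde\vartheta_t-\vartheta|>\eps\mid Z_t>0\big)=0.
\end{equation}
In continuous time, Hautphenne and Horton \cite[Theorems 1--3]{HH} found
explicit $C$-consistent estimators and proved that they are asymptotically
normal.

Their proof, the only one we know of, passes through the $Q$-process, which is
$Z$ conditioned never to die out. They obtain a Perron--Frobenius
decomposition from a Lyapunov criterion, and use it to control a maximal
coupling of the $Q$-process with $Z$ given $\{Z_t>0\}$. They then bound the
population sizes and the numbers of jumps after the two processes separate.
The $Q$-process itself is handled by a spine decomposition, the ergodic
theorem and the asymptotic theory of MLEs for Markov processes. Related work
also relies on the $Q$-process. O\c{c}afrain \cite{Oc} uses it to prove a
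conditional central limit theorem for time integrals of bounded functions of
an absorbed Markov process, and Lalovic, Georgiou and Kiss \cite{LGK} prove
asymptotic normality of estimators under the law of a finite-state
$Q$-process.

In this paper, we prove the three theorems of \cite{HH} without any of these
tools, by computing the conditional characteristic function of the data
directly. There are two steps. \emph{(i)} The characteristic function on the
event of survival is the difference of two solutions of the same scalar
differential equation, and is therefore an exponential. \emph{(ii)} The rate
of this exponential is the derivative of the vector field at an equilibrium,
which we expand to second order. This one expansion gives the bias correction,
the law of large numbers, the Gaussian limits and their independence. It also
gives the limit law of the normalised estimator of the offspring distribution,
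which is not derived in \cite{HH}.

The ingredients are classical. Treating a transform on the event of survival
as a difference of two solutions of one recursion goes back at least to
Pakes's study \cite{Pakes} of the total progeny of a Galton--Watson process;
see \cite{IN} for the total progeny of the discrete-time $Q$-process. The
joint law of the jump counts of a Markov branching process is studied in
\cite{LL}. Sagitov \cite{Sag} analyses the backward equation by divided
differences, and the case $h=0$ of our formula \eqref{eq:exact} is a form of
his expression for the survival probability. Deducing a central limit theorem
from the expansion of a perturbed growth rate is the idea behind Nagaev's
method \cite{Nag}. Our contribution is to combine these into a proof of the
results of \cite{HH}.

We set up the model in Section~\ref{sec:model}, and state the underlying limit
theorem for the conditioned process in Section~\ref{sec:cond}.
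Sections~\ref{sec:rates} and~\ref{sec:pk} state its consequences for the rates
and for the offspring distribution. The proofs are in
Section~\ref{sec:proofs}.

\section{Subcritical birth-and-death processes}\label{sec:model}

Fix $\lambda,\mu>0$ and a probability distribution $(p_k)_{k\ge2}$ with finite
mean $m$ and finite variance $\sigma^2$. Individuals behave independently.
Each one dies at rate $\mu$, and is replaced by $k\ge2$ individuals at rate
$\lambda p_k$. Let $Z_t$ be the population size at time $t$. The symbols
$\mbP_n$ and $\mbE_n$ refer to $Z_0=n$, and $\mbP$ and $\mbE$ to $Z_0=1$.

We regard a death as a replacement by $k=0$ individuals, and put
\[
a_0:=\mu,\qquad a_k:=\lambda p_k\quad(k\ge2).
\]
The symbol $\sum_k$ always denotes a sum over $k\in\{0,2,3,\dots\}$. Define
\begin{align*}
\rho&:=\sum_k(k-1)a_k=\lambda(m-1)-\mu,\\
\beta&:=\sum_k k(k-1)a_k=\lambda[\sigma^2+m(m-1)]\in(0,\infty).
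\end{align*}
Our standing assumption is subcriticality, $\rho<0$.

Besides the branching property, we use two textbook facts
\cite[Chapter III]{AN}: since $m<\infty$, the process makes finitely many
jumps in bounded time, and $\mbE[Z_t]=\ee^{\rho t}$. Markov's inequality gives
\begin{equation}\label{eq:surv}
\mbP(Z_t>0)\le \ee^{\rho t},
\end{equation}
so that $Z$ almost surely reaches $0$ after finitely many jumps.

Let $b_{k,t}$ count the replacements by $k$ individuals during $[0,t]$. The
number of birth events, the number of deaths and the total time lived by the
population are then
\[
b_t:=\sum_{k\ge2}b_{k,t},\qquad d_t:=b_{0,t},\qquad
\tau_t:=\int_0^tZ_s\,\dd s .
\]

\section{The conditioned process}\label{sec:cond}

All the limits below involve the constant
\begin{equation}\label{eq:pi}
\pu:=1-\frac{\beta}{\rho}>1.
\end{equation}
Every result on estimation will be read off from the following proposition, in
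which $\ii=\sqrt{-1}$.

\begin{prop}[Conditional limit of the data]\label{prop:main}
Let $(\theta_k)$ be a bounded real sequence, and set
\[
M_t:=\sum_k\theta_k\big(b_{k,t}-a_k[\tau_t+(k-1)t]\big),\qquad
V:=\sum_k(\pu+k-1)\,a_k\theta_k^2 .
\]
Then, for all $n\ge1$ and $w\in\mathbb R$,
\[
\lim_{t\to\infty}\mbE_n\Big[\exp\Big(\ii\frac{M_t}{\sqrt t}
+\ii w\frac{\tau_t}{t}\Big)\,\Big|\,Z_t>0\Big]
=\exp\Big(\ii w\pu-\frac V2\Big).
\]
\end{prop}

In \cite{HH}, the symbol $\pu$ denotes the stationary mean of the $Q$-process,
defined there as $\sum_jj^2u_j/\sum_jju_j$. Here $\vc u=(u_j)_{j\ge1}$ is a
probability vector with finite mean such that $\vc u^\top Q=\rho\,\vc u^\top$,
and $Q$ is the generator of $Z$ restricted to $\{1,2,\dots\}$. The next lemma
recovers \cite[Lemma 1]{HH}. It only confirms that the two definitions agree,
and none of our proofs depends on it.

\begin{lemma}\label{lem:pi}
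Any such vector $\vc u$ satisfies $\sum_jj^2u_j/\sum_jju_j=1-\beta/\rho$.
\end{lemma}

\begin{proof}
For $0<x<1$, let $U(x):=\sum_ju_jx^j$ and $\Phi_0(x):=\sum_ka_k(x^k-x)$. We
have $\sum_{\ell\ge1}Q_{j\ell}x^\ell=jx^{j-1}\Phi_0(x)-\mu\mathbf 1_{\{j=1\}}$.
Summing against $u_j$, which is allowed by absolute convergence, gives
$\rho U=\Phi_0U'-\mu u_1$. Differentiate this identity. Since $\Phi_0(1)=0$,
$\Phi_0'(1)=\rho$ and $\Phi_0''(1)=\beta$, we find
\[
\frac{\sum_jj(j-1)u_j}{\sum_jju_j}
=\lim_{x\uparrow1}\frac{U''(x)}{U'(x)}
=\lim_{x\uparrow1}\frac{\rho-\Phi_0'(x)}{\Phi_0(x)}
=-\frac\beta\rho .\qedhere
\]
\end{proof}

\section{Estimation of the birth and death rates}\label{sec:rates}

From now on, $\xrightarrow{p}$ and $\xrightarrow{d}$ denote convergence in
probability and in distribution under $\mbP_n(\,\cdot\mid Z_t>0)$ as
$t\to\infty$, where $n\ge1$ is fixed and arbitrary. An estimator is set to $0$
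when its denominator vanishes.

We begin with the limits of the classical MLEs \cite[Proposition 1]{HH}, which
differ from $\lambda$ and $\mu$.

\begin{prop}[Limits of the classical MLEs]\label{prop:MLE}
We have
\[
\frac{b_t}{\tau_t}\xrightarrow{p}\lambda\,\frac{\pu+m-1}{\pu},\qquad
\frac{d_t}{\tau_t}\xrightarrow{p}\mu\,\frac{\pu-1}{\pu}.
\]
\end{prop}

For known $m$, the corrected estimators of Hautphenne and Horton are
\[
\tilde\lambda_t:=\frac{b_t}{\tau_t+(m-1)t},\qquad
\tilde\mu_t:=\frac{d_t}{\tau_t-t}.
\]
Their main results \cite[Theorems 1 and 2]{HH} are the following.

\begin{theorem}[$C$-consistency]\label{thm:con}
We have $\tilde\lambda_t\xrightarrow{p}\lambda$ and
$\tilde\mu_t\xrightarrow{p}\mu$; in other words, both estimators satisfy
\eqref{eq:Ccon}.
\end{theorem}

\begin{theorem}[Asymptotic normality]\label{thm:CLT}
With $Y_1,Y_2$ independent and standard normal,
\[
\bigg(\frac{\sqrt t\,(\tilde\lambda_t-\lambda)}{\sqrt{\lambda/(\pu+m-1)}},\;
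\frac{\sqrt t\,(\tilde\mu_t-\mu)}{\sqrt{\mu/(\pu-1)}}\bigg)
\xrightarrow{d}(Y_1,Y_2).
\]
\end{theorem}

\begin{rem}
Finite variance is the hypothesis stated in \cite{HH}, and it is exactly the
condition for $\pu$ to be finite. The argument in \cite[Appendix A.1]{HH}
applies the generator to $(x+1)^\alpha$ with $\alpha>2$, which as written
requires an offspring moment of order $\alpha$. The proof below uses no moment
beyond the second.
\end{rem}

\section{Estimation of the offspring distribution}\label{sec:pk}

For known $\lambda$ and $k\ge2$, the estimator of $p_k$ proposed in \cite{HH}
is
\[
\tilde p_{k,t}:=\frac{b_{k,t}}{\lambda[\tau_t+(k-1)t]}.
\]
Let $W_2,W_3,\dots$ be independent centred normal variables with
${\rm Var}(W_k)=p_k/[\lambda(\pu+k-1)]$. The next result is
\cite[Theorem 3]{HH}, with the addition that the convergence is joint in $k$.

\begin{theorem}[$C$-consistency and joint asymptotic normality]\label{thm:pk}
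For each $k\ge2$, we have $\tilde p_{k,t}\xrightarrow{p}p_k$. For each
$L\ge2$,
\[
\big(\sqrt t\,(\tilde p_{k,t}-p_k)\big)_{2\le k\le L}
\xrightarrow{d}(W_k)_{2\le k\le L}.
\]
\end{theorem}

When $(p_k)$ is supported on $\{2,\dots,L\}$, one can instead use the
normalised estimator
$\bar p_{k,t}:=\tilde p_{k,t}/\sum_{\ell=2}^L\tilde p_{\ell,t}$ of
\cite[Remark 3]{HH}, which does not involve $\lambda$. Joint convergence gives
its limit law.

\begin{cor}[The normalised estimator]\label{cor:norm}
If $p_2+\dots+p_L=1$, then
\[
\big(\sqrt t\,(\bar p_{k,t}-p_k)\big)_{2\le k\le L}\xrightarrow{d}
\Big(W_k-p_k\sum_{\ell=2}^LW_\ell\Big)_{2\le k\le L}.
\]
\end{cor}

\section{Proofs}\label{sec:proofs}

Fix $(\theta_k)$ and $w$ as in Proposition~\ref{prop:main}. For a parameter
$h\ge0$, which will eventually be $t^{-1/2}$, define
\[
X^h_s:=h\sum_k\theta_kb_{k,s}+c_h\tau_s,\qquad\text{where}\quad
c_h:=h^2w-h\sum_ka_k\theta_k .
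\]
This real-valued process is constant after extinction, and we call its final
value $X^h_\infty$. Set
\[
f_h(s):=\mbE\big[\ee^{\ii X^h_s}\big],\qquad
g_h(s):=\mbE\big[\ee^{\ii X^h_s};\,Z_s=0\big],\qquad
z_h:=\mbE\big[\ee^{\ii X^h_\infty}\big].
\]
These numbers lie in the closed unit disc. By bounded convergence they are
continuous in $h$, and $z_0=1$. The three integrands agree on $\{Z_s=0\}$, so
\eqref{eq:surv} gives
\begin{equation}\label{eq:close}
|f_h(s)-z_h|\le2\ee^{\rho s},\qquad |g_h(s)-z_h|\le2\ee^{\rho s}.
\end{equation}

For complex $|x|\le1$, let
\[
\Phi_h(x):=\sum_ka_k\ee^{\ii h\theta_k}x^k-(\lambda+\mu-\ii c_h)\,x .
\]
Because $\beta<\infty$, this series and its first two termwise derivatives in
$x$ converge uniformly in $(h,x)$. Hence $\Phi_h$, $\Phi_h'$ and $\Phi_h''$
are jointly continuous in $(h,x)$, and
\[
|\Phi_h''|\le\beta,\qquad \Phi_0'(1)=\rho,\qquad\Phi_0''(1)=\beta .
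\]
For $\phi=\Phi_h$ or $\phi=\Phi_h'$, and $|x|,|y|\le1$, we have
\begin{equation}\label{eq:dd}
\phi(x)-\phi(y)=(x-y)\,\phi[x,y],\qquad
\phi[x,y]:=\int_0^1\phi'\big(rx+(1-r)y\big)\,\dd r .
\end{equation}

We next derive the backward equation. Until the first jump, $X^h$ changes at
rate $c_h$. If that jump is a replacement by $k$ individuals, then $X^h$
receives $h\theta_k$, followed by the contributions of $k$ independent
families. The population is extinct exactly when all these families are.
Conditioning on the first jump, at time $s-r$, shows that both $y=f_h$ and
$y=g_h$ satisfy
\[
y(s)=y(0)\,\ee^{-(\lambda+\mu-\ii c_h)s}
+\int_0^s\ee^{-(\lambda+\mu-\ii c_h)(s-r)}
\sum_ka_k\ee^{\ii h\theta_k}y(r)^k\,\dd r .
\]
Thus $y$ is continuous, and differentiation gives
\begin{equation}\label{eq:ode}
f_h'=\Phi_h(f_h),\quad f_h(0)=1,\qquad\quad
g_h'=\Phi_h(g_h),\quad g_h(0)=0 .
\end{equation}
As $s\to\infty$, we have $f_h'(s)\to\Phi_h(z_h)$ by \eqref{eq:close}. Since
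$f_h$ is bounded, it follows that
\begin{equation}\label{eq:root}
\Phi_h(z_h)=0 .
\end{equation}

Write $\rho_h:=\Phi_h'(z_h)$, so that $\rho_0=\rho$. The two lemmas below are
the two steps described in the introduction.

\begin{lemma}\label{lem:exp}
Fix $n\ge1$. As $h\to0$ and $t\to\infty$, in any manner,
\[
\mbE_n\big[\ee^{\ii X^h_t}\mid Z_t>0\big]=(1+o(1))\,\ee^{(\rho_h-\rho)t}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dd} and \eqref{eq:ode}, the difference $f_h-g_h$ solves the
linear equation $y'=\Phi_h[f_h,g_h]\,y$ with $y(0)=1$. Therefore
\begin{equation}\label{eq:exact}
\mbE\big[\ee^{\ii X^h_t};\,Z_t>0\big]=f_h(t)-g_h(t)
=\exp\Big(\rho_ht+\int_0^tR_h(s)\,\dd s\Big),
\end{equation}
where $R_h(s):=\Phi_h[f_h(s),g_h(s)]-\Phi_h'(z_h)$. For each $s$, this
remainder is continuous in $h$. By \eqref{eq:close}, the segment from $f_h(s)$
to $g_h(s)$ stays within $2\ee^{\rho s}$ of $z_h$. As $|\Phi_h''|\le\beta$, we
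get $|R_h(s)|\le2\beta\ee^{\rho s}$, and dominated convergence yields
\[
\int_0^\infty|R_h(s)-R_0(s)|\,\dd s\to0,\qquad h\to0 .
\]
At $h=0$, the left-hand side of \eqref{eq:exact} is $\mbP(Z_t>0)$. Dividing
\eqref{eq:exact} by its value at $h=0$ therefore proves the lemma for $n=1$.

For general $n$, independence of the initial families gives
\[
\mbE_n\big[\ee^{\ii X^h_t};\,Z_t>0\big]=f_h(t)^n-g_h(t)^n
=\big(f_h(t)-g_h(t)\big)\sum_{j=0}^{n-1}f_h(t)^jg_h(t)^{n-1-j}.
\]
By \eqref{eq:close} and $z_h\to1$, the last sum tends to $n$, and so does its
value at $h=0$. The ratio thus changes only by a factor $1+o(1)$.
\end{proof}

\begin{lemma}\label{lem:taylor}
As $h\to0$,
\[
\rho_h=\rho+\ii h\sum_k(k-1)a_k\theta_k
+h^2\Big(\ii w\pu-\frac V2\Big)+o(h^2).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:dd} at the points $1$ and $z_h$, first to $\Phi_h$ and then to
$\Phi_h'$. Using \eqref{eq:root}, $z_h\to1$ and joint continuity, we obtain
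\[
\Phi_h(1)=(1-z_h)(\rho+o(1)),\qquad
\Phi_h'(1)-\rho_h=(1-z_h)(\beta+o(1)).
\]
Since $\rho\ne0$ and $-\beta/\rho=\pu-1$, eliminating $1-z_h$ gives
\begin{equation}\label{eq:elim}
\rho_h=\Phi_h'(1)+(\pu-1+o(1))\,\Phi_h(1).
\end{equation}
The $\theta_k$ are bounded, so
$\ee^{\ii h\theta_k}=1+\ii h\theta_k-\frac12h^2\theta_k^2+O(h^3)$ uniformly in
$k$. Hence
\begin{align*}
\Phi_h(1)&=h^2\Big(\ii w-\frac12\sum_ka_k\theta_k^2\Big)+O(h^3),\\
\Phi_h'(1)&=\rho+\ii h\sum_k(k-1)a_k\theta_k
+h^2\Big(\ii w-\frac12\sum_kka_k\theta_k^2\Big)+O(h^3).
\end{align*}
Substituting these into \eqref{eq:elim} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $h=t^{-1/2}$. Then
\[
\frac{M_t}{\sqrt t}+w\frac{\tau_t}{t}=X^h_t-th\sum_k(k-1)a_k\theta_k .
\]
By Lemma~\ref{lem:exp}, the conditional expectation in the proposition equals
\[
(1+o(1))\exp\Big(t\Big[\rho_h-\rho-\ii h\sum_k(k-1)a_k\theta_k\Big]\Big).
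\]
Since $th^2=1$, the exponent tends to $\ii w\pu-V/2$ by
Lemma~\ref{lem:taylor}.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:rates}}

\begin{proof}[Proof of Theorems~\ref{thm:CLT} and~\ref{thm:con}]
Let
\[
B_t:=b_t-\lambda[\tau_t+(m-1)t],\qquad D_t:=d_t-\mu(\tau_t-t).
\]
Given $u,v\in\mathbb R$, choose $\theta_0=v$ and $\theta_k=u$ for all $k\ge2$.
Then $M_t=uB_t+vD_t$ and $V=u^2\lambda(\pu+m-1)+v^2\mu(\pu-1)$. As $u,v,w$ are
arbitrary, Proposition~\ref{prop:main} and L\'evy's continuity theorem give
\begin{equation}\label{eq:joint}
\Big(\frac{B_t}{\sqrt t},\,\frac{D_t}{\sqrt t},\,\frac{\tau_t}t\Big)
\xrightarrow{d}
\Big(\sqrt{\lambda(\pu+m-1)}\,Y_1,\ \sqrt{\mu(\pu-1)}\,Y_2,\ \pu\Big).
\end{equation}
Because $\pu>1$, the event $\{\tau_t>t\}$ has conditional probability tending
to $1$. On this event,
\[
\sqrt t\,(\tilde\lambda_t-\lambda)=\frac{B_t/\sqrt t}{\tau_t/t+m-1},\qquad
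\sqrt t\,(\tilde\mu_t-\mu)=\frac{D_t/\sqrt t}{\tau_t/t-1}.
\]
Slutsky's theorem now gives Theorem~\ref{thm:CLT}, and dividing by $\sqrt t$
gives Theorem~\ref{thm:con}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:MLE}]
By \eqref{eq:joint}, $B_t/t\xrightarrow{p}0$, $D_t/t\xrightarrow{p}0$ and
$\tau_t/t\xrightarrow{p}\pu$. Hence $b_t/t\xrightarrow{p}\lambda(\pu+m-1)$ and
$d_t/t\xrightarrow{p}\mu(\pu-1)$, and it remains to divide by $\tau_t/t$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:pk}}

\begin{proof}[Proof of Theorem~\ref{thm:pk}]
Apply Proposition~\ref{prop:main} with $\theta_2,\dots,\theta_L$ arbitrary and
all other $\theta_k$ equal to $0$. By L\'evy's theorem,
$\tau_t/t\xrightarrow{p}\pu$, and the variables
\[
N_{k,t}:=\frac{b_{k,t}-\lambda p_k[\tau_t+(k-1)t]}{\sqrt t},
\qquad 2\le k\le L,
\]
converge jointly to independent centred normal variables with variances
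$\lambda p_k(\pu+k-1)$. Since
\[
\sqrt t\,(\tilde p_{k,t}-p_k)=\frac{N_{k,t}}{\lambda(\tau_t/t+k-1)},
\]
Slutsky's theorem gives the normal limit, and consistency follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
We have
\[
\bar p_{k,t}-p_k
=\frac{(\tilde p_{k,t}-p_k)-p_k\sum_{\ell=2}^L(\tilde p_{\ell,t}-p_\ell)}
{\sum_{\ell=2}^L\tilde p_{\ell,t}}
\]
whenever the denominator is non-zero. By Theorem~\ref{thm:pk}, the denominator
tends to $1$ in probability, and the numerators, multiplied by $\sqrt t$,
converge jointly to the stated limit. Slutsky's theorem completes the proof.
\end{proof}

\end{document}
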